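\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of Chow--Waring decompositions with two factors]{Chow--Waring decompositions with two factors are unique for all subgeneric ranks in degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abo and Vannieuwenhoven determined when a general sum of $s$ forms $\ell^{d-1}y$ in $n+1$ variables has finitely many decompositions of this shape. We determine, for every $d\ge4$ and every $n$, when it has exactly one: this happens if and only if $s(2n+1)<\binom{n+d}{d}$. In case of equality there are at least $2^s$ decompositions. We extend nondefectivity and subgeneric uniqueness to all Chow--Veronese varieties with two factors and degree at least four. The main step shows that a general hypersurface through general $(2,3)$-points has ordinary cusps there. For cubics we prove uniqueness for all subgeneric ranks except possibly the largest, and we show that uniqueness fails for $n=s=5$.
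\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be the space of linear forms in $n+1\ge2$ complex variables, and let $S_d(U)$ be the space of $d$-forms, whose dimension is $N(n,d)=\binom{n+d}{d}$. A \emph{Waring decomposition} writes a $d$-form as a sum of powers of linear forms. Two questions arise for a general sum of $s$ powers: are there finitely many such decompositions of length $s$, and is there only one? The first was answered by Alexander and Hirschowitz \cite{AH95}. The second was answered much later, by Chiantini, Ottaviani, and Vannieuwenhoven \cite{COV} below the generic rank, following \cite{Bal05w,Mella}, and by Galuppi and Mella \cite{GM} at the generic rank.

This paper studies both questions for \emph{Chow--Waring decompositions} with two factors,
\begin{equation}\label{eq:dec}
f=\sum_{i=1}^s \ell_i^{d_1}y_i^{d_2},\qquad \ell_i,y_i\in U,
\end{equation}
where $d_1\ge d_2\ge1$ and $d=d_1+d_2\ge3$. The summands are parameterized by the \emph{Chow--Veronese variety} $CV_{n,(d_1,d_2)}\subset\P(S_d(U))$, of dimension $2n$. For $d_2=1$ this is the tangential variety $\T_{n,d}$ of the Veronese variety. The sums \eqref{eq:dec} are dense in the $s$th secant variety $\sigma_s(CV_{n,(d_1,d_2)})$, which is called \emph{nondefective} if its dimension is $\min\{s(2n+1),N(n,d)\}-1$. It is called \emph{identifiable} if its general element determines the summands in \eqref{eq:dec} up to order. We call $s$ \emph{subgeneric} if $s(2n+1)<N(n,d)$, and \emph{equiabundant} if $s(2n+1)=N(n,d)$.

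Our starting point is the following theorem. It was conjectured in \cite{CGG} and, after the work in \cite{Bal05,BCGI}, completed by Abo and Vannieuwenhoven.

\begin{theorem}[{\cite[Theorem 1.1]{AV}}]\label{thm:AV}
Let $d\ge3$. Then $\sigma_s(\T_{n,d})$ is nondefective, except when $d=3$ and $s=n\in\{2,3,4\}$.
\end{theorem}

For subgeneric $s$, this says that the number of decompositions is finite. We strengthen finiteness to uniqueness, and we allow arbitrary exponents.

\begin{theorem}\label{thm:main}
Let $d=d_1+d_2\ge4$, let $n\ge1$, and write $\sigma_s=\sigma_s(CV_{n,(d_1,d_2)})$.
\begin{itemize}
\item[(i)] The variety $\sigma_s$ is nondefective for every $s$.
\item[(ii)] If $s(2n+1)<N(n,d)$, then $\sigma_s$ is identifiable.
\item[(iii)] If $s(2n+1)=N(n,d)$ and $d_1\ne d_2$, then a general $d$-form has at least $2^s$ decompositions \eqref{eq:dec}.
\end{itemize}
\end{theorem}

When $s(2n+1)>N(n,d)$ there are infinitely many decompositions. We thus obtain a complete classification which, unlike the one for Waring decompositions, has no exceptional cases.

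\begin{corollary}
Let $d\ge4$. Then $\sigma_s(\T_{n,d})$ is identifiable if and only if $s(2n+1)<N(n,d)$. The same holds for $\sigma_s(CV_{n,(d_1,d_2)})$ whenever $d_1\ne d_2$.
\end{corollary}

The corresponding statement for cubics is false.

\begin{theorem}\label{thm:cubic}
If $(s+1)(2n+1)\le N(n,3)$, then $\sigma_s(\T_{n,3})$ is identifiable. If $n\le5$ or $n=7$, then $\sigma_s(\T_{n,3})$ is identifiable if and only if $s$ is subgeneric and $(n,s)\ne(5,5)$.
\end{theorem}

Two questions on decompositions \eqref{eq:dec} are not settled here: identifiability at the largest subgeneric $s$ when $d=3$ and $n=6$ or $n\ge8$, and at equiabundant $s$ when $d_1=d_2$.

Let us compare these results with earlier work. The identifiability problem for joins of Veronese varieties and their tangential varieties was posed by Ballico in \cite{Bal21}. Ballico and Bernardi \cite{BB} had treated sums of powers with a single tangential summand, for $d\ge6$. Massarenti and Mella \cite{MM} proved that, below the generic rank, nondefectivity of $\sigma_{s+1}$ implies identifiability of $\sigma_s$. Their theorem requires a nondegenerate Gauss map, which $\T_{n,d}$ does not have. It also requires $(s+1)(2n+1)\le N(n,d)$, so it usually misses the largest subgeneric rank. Torrance \cite{Tor} recently studied the failure of local identifiability for $\T_{n,d}$ at special configurations. For other exponents, dimensions were computed in \cite{CCGO} for binary forms and for $s=2$, and the general theorem of Blomenhofer and Casarotti \cite{BC} gives Theorem~\ref{thm:main}~(i) when $s$ differs from $N(n,d)/(2n+1)$ by at least $2n+1$. Finally, for $d_2=1$ the failure of uniqueness in (iii) is closely related, through \cite[Corollary 4.5]{CR}, to the theorem of Hernandez Gomez and Russo \cite{HR} that an $n$-fold in $\P^{2n}$ never has tangent degree one.

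Parts (i) and (iii) follow from Theorem~\ref{thm:AV} by letting the two factors collide. The main work lies in part (ii), which the same collision reduces to the following statement. Its terms are defined in Section~\ref{sec:cusps}.

\begin{theorem}\label{thm:cusp}
Let $d\ge4$ and $s(2n+1)<N(n,d)$. A general hypersurface of degree $d$ in $\P^n$ containing $s$ general $(2,3)$-points has an ordinary cusp at each of them.
\end{theorem}

We prove this by induction on $d$, with the differential Horace method of Alexander and Hirschowitz \cite{AH00}. Deducing uniqueness from the singularities of a tangent hyperplane section is an idea of Chiantini and Ciliberto \cite{CC}, which was applied to nodal hypersurfaces in \cite{Bal05w,Mella}. We use Theorem~\ref{thm:AV} throughout, but need no further computer calculation.

The paper is organized as follows. Section~\ref{sec:prelim} proves Theorem~\ref{thm:main}~(i) and reduces (ii) to Theorem~\ref{thm:cusp}. Section~\ref{sec:induction} states the inductive step, which is proved in Section~\ref{sec:step}. Section~\ref{sec:base} treats the base cases and completes the induction. Section~\ref{sec:last} proves Theorem~\ref{thm:main}~(iii) and Theorem~\ref{thm:cubic}.

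\section{Preliminaries}\label{sec:prelim}

We put $m=2n+1$ and $\P^n=\P(U)$. A form $h$ of degree $d$ on $\P^n$ is regarded as a linear functional on $S_d(U)$ by the rule $\langle h,\ell^d\rangle=h(\ell)$. For a subscheme $Y\subset\P^n$, let $I_d(Y)$ be the space of such forms vanishing on $Y$. For any space $W$ of forms, $W(-Y)$ is the subspace of those vanishing on $Y$.

\subsection{Tangent spaces}
Let $X$ be the affine cone over $CV_{n,(d_1,d_2)}$. If $\ell$ and $y$ are independent, then $x=\ell^{d_1}y^{d_2}$ is a smooth point of $X$, and its tangent space
\[
T_x=\ell^{d_1-1}y^{d_2-1}\langle \ell,y\rangle U
\]
has dimension $m$. By Terracini's lemma, the tangent space to the cone over $\sigma_s$ at a general point $\sum x_i$ is $\sum T_{x_i}$. We repeatedly use the curve
\begin{equation}\label{eq:curve}
x(\varepsilon)=(\ell+d_2\varepsilon y)^{d_1}(\ell-d_1\varepsilon y)^{d_2},
\qquad
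\lim_{\varepsilon\to0}T_{x(\varepsilon)}=\ell^{d-2}\langle\ell,y\rangle U.
\end{equation}
The limit is the tangent space to the cone over $\T_{n,d}$ at $\ell^{d-1}y$. By semicontinuity, $\dim\sigma_s(CV_{n,(d_1,d_2)})\ge\dim\sigma_s(\T_{n,d})$. Hence Theorem~\ref{thm:AV} implies Theorem~\ref{thm:main}~(i).

\subsection{$(2,3)$-points and cusps}\label{sec:cusps}
Choose affine coordinates $u_1,\dots,u_n$ in which $[\ell]$ is the origin and the line through $[\ell]$ and $[y]$ is the $u_1$-axis. The associated \emph{$(2,3)$-point} $Z$ is the scheme of length $m$ with ideal $(u_2,\dots,u_n)^2+(u_1,\dots,u_n)^3$. The space $I_d(Z)$ is the annihilator of $\ell^{d-2}\langle\ell,y\rangle U$; see \cite{CGG}. Thus Theorem~\ref{thm:AV} says that, outside the listed cases, $s$ general $(2,3)$-points impose $\min\{sm,N(n,d)\}$ conditions in degree $d\ge3$. A quadric contains $Z$ if and only if it is singular along the line of $Z$.

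For $h\in I_d(Z)$, let $q_Z(h)$ be its quadratic part, which is a form in $u_2,\dots,u_n$, and let $\kappa_Z(h)$ be its coefficient of $u_1^3$. We say that $h$ has an (ordinary) \emph{cusp} at $Z$ if
\[
\det q_Z(h)\ne0\quad\text{and}\quad\kappa_Z(h)\ne0.
\]
Each of these conditions is unaffected when $h$ is multiplied by a form not vanishing at $[\ell]$.

A \emph{tangent vector} is a connected scheme of length two supported at a smooth point. The next lemma is a special case of \cite{CM}.

\begin{lemma}\label{lem:vectors}
Let $W$ be a finite-dimensional space of sections of a line bundle on an irreducible variety of positive dimension. Then $b$ general tangent vectors and $k$ general points impose $\min\{2b+k,\dim W\}$ conditions on $W$.
\end{lemma}
\begin{proof}
Impose them one at a time. A nonzero section does not vanish at a general point, and the ratio of two independent sections has nonzero differential there.
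\end{proof}

\subsection{From cusps to identifiability}
For $x=\ell^{d_1}y^{d_2}$ as above, let $L_x=\C x$ if $d_2\ge2$, and let $L_x=\ell^{d-1}\langle\ell,y\rangle$ if $d_2=1$. This linear space lies in $X$, and the tangent space of $X$ is constant along it near $x$. If $h\perp T_x$, then $h|_X$ has a critical point at $x$. Its Hessian is a quadratic form on $T_x$ whose kernel contains $L_x$. The following lemma adapts the criteria of \cite{CC,CO} so as to allow $\dim L_x=2$.

\begin{lemma}\label{lem:criterion}
Let $sm<N(n,d)$. Suppose that for general $x_1,\dots,x_s\in X$ the sum $S=\sum T_{x_i}$ is direct, and that the Hessians at $x_1$ of the elements of $S^\perp$ have common kernel $L_{x_1}$. Then $\sigma_s(CV_{n,(d_1,d_2)})$ is identifiable.
\end{lemma}
\begin{proof}
By symmetry the hypothesis holds at each $x_i$. The locus $\{x\mid T_x\subset S\}$ is defined by the equations $d(h|_X)=0$ with $h\in S^\perp$. Its Zariski tangent space at $x_i$ is therefore $L_{x_i}$, and so it coincides with $L_{x_i}$ near $x_i$.

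Let $f$ be a general point of the cone over $\sigma_s$. Let $\Pi$ be the closure of the set of smooth points of this cone having the same tangent space as $f$. As a general fiber of a Gauss map, $\Pi$ is a linear space \cite[Chapter I, \S2]{Zak}. The cone has dimension $sm=\dim X^s$. Hence every decomposition $f=\sum x_i$ is a general point of $X^s$, and the addition map is a local analytic isomorphism there. By the first paragraph, $\Pi$ agrees near $f$ with $\bigoplus L_{x_i}$. Thus $\Pi=\bigoplus L_{x_i}$ for every decomposition of $f$, and it suffices to recover the spaces $L_{x_i}$ from $\Pi$.

Let $d_2\ge2$. Since $s\le N(n,d)-m$, which is the codimension of $X$, the trisecant lemma \cite[Proposition 2.6]{CC} gives $\Pi\cap X=\bigcup\C x_i$.

Let $d_2=1$. Then $\Pi^\perp=I_d(\xi)$, where $\xi$ is the union of the $s$ general tangent vectors corresponding to the spaces $L_{x_i}$. We have $2s<2N(n,d)/m\le N(n,d-1)$, so $\xi$ imposes independent conditions in degree $d-1$ by Lemma~\ref{lem:vectors}. Its ideal sheaf is then $d$-regular, and $I_d(\xi)$ cuts out $\xi$ as a scheme.
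\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $s$ $(2,3)$-points impose independent conditions in degree $d\ge3$, and that some form $h$ of degree $d$ containing them has a cusp at one of them. Then $\sigma_s(CV_{n,(d_1,d_2)})$ is identifiable whenever $d_1+d_2=d$.
\end{proposition}
\begin{proof}
Form the curves $x_i(\varepsilon)$ of \eqref{eq:curve}, with the cusp at the first point. For small $\varepsilon\neq0$ the spaces $T_{x_i(\varepsilon)}$ are independent, and they are annihilated by a holomorphic family $h_\varepsilon$ with $h_0=h$.

Work in the affine chart of Section~\ref{sec:cusps} at the first point. For a point $p$ of the chart and a vector $v\ne0$, the products $(p+d_2v)^{d_1}(p-d_1v)^{d_2}$ give local coordinates $(p,v)$ on $\P(X)$. In these coordinates $x_1(\varepsilon)$ is $(0,\varepsilon e_1)$. Since $\langle h,p^{d-j}v^j\rangle=\frac{(d-j)!}{d!}\partial_v^jh(p)$, the functional $h_\varepsilon$ becomes
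\[
\Phi_\varepsilon(p,v)=h_\varepsilon(p)+\alpha\,\partial_v^2h_\varepsilon(p)+\beta\,\partial_v^3h_\varepsilon(p)+O(|v|^4),
\]
where
\[
\alpha=-\frac{d_1d_2}{2(d-1)},\qquad \beta=\frac{d_1d_2(d_2-d_1)}{3(d-1)(d-2)}.
\]
Put $\tau=\partial_1^3h(0)\ne0$. The equation $\partial\Phi_\varepsilon/\partial v_1=0$ at $(0,\varepsilon e_1)$ gives
\[
\partial_1^2h_\varepsilon(0)=-\frac{3\beta}{2\alpha}\tau\varepsilon+O(\varepsilon^2).
\]

Consider the Hessian of $\Phi_\varepsilon$ at $(0,\varepsilon e_1)$. Its block in the variables $p_j,v_j$ with $j\ge2$ tends to an invertible matrix, because $q_Z(h)$ is nondegenerate. All other entries are $O(\varepsilon)$. The Schur complement of this block, in the variables $p_1,v_1$, is therefore
\[
\tau\varepsilon\begin{pmatrix}-3\beta/(2\alpha)&2\alpha\\ 2\alpha&3\beta\end{pmatrix}+O(\varepsilon^2).
\]
The displayed matrix is nonzero. Its determinant is $-(9\beta^2+8\alpha^3)/(2\alpha)$, and
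\[
9\beta^2+8\alpha^3=-\frac{d^2d_1^2d_2^2(d_1-1)(d_2-1)}{(d-1)^3(d-2)^2}.
\]
So for small $\varepsilon\ne0$ the Hessian is nondegenerate if $d_2\ge2$, and has corank at most one if $d_2=1$. On the cone $X$, its kernel is $L_{x_1(\varepsilon)}$ in both cases. This is an open condition on configurations with independent tangent spaces, so Lemma~\ref{lem:criterion} applies.
\end{proof}

Thus Theorem~\ref{thm:cusp} implies Theorem~\ref{thm:main}~(ii).

\section{Induction}\label{sec:induction}

For $n=1$, Theorem~\ref{thm:cusp} asks for a binary form of degree $d\ge3s$ with $s$ prescribed roots of multiplicity exactly three, and so it is clear. In this section and the next two, we assume $n\ge2$.

\subsection{The statements}
Fix a hyperplane $H=\{z=0\}$ in $\P^n$. We call a $(2,3)$-point
\begin{itemize}
\item[--] \emph{horizontal} if its line lies in $H$;
\item[--] \emph{transversal} if its support lies in $H$ but its line does not; and
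\item[--] \emph{free} if it is subject to no condition.
\end{itemize}
A horizontal point meets $H$ in a $(2,3)$-point of $H$, of length $2n-1$, and its residual with respect to $H$ is a tangent vector of $H$. A transversal point meets $H$ in a double point of $H$, and its residual is a double point of $\P^n$. Horizontal points are limits of transversal ones.

For $0\le j<s$, we say that \emph{the statement $K(n,d;s,j)$ is true} if a general union of $j$ horizontal and $s-j$ free points imposes independent conditions in degree $d$, and a general form of degree $d$ containing it has a cusp at each free point. By semicontinuity and symmetry, it is enough to find one independent configuration of this kind, possibly specialized, and one form with a cusp at one of its $s-j$ free points. Generalizing and deleting points shows that
\begin{equation}\label{eq:mono}
K(n,d;s,j)\ \Longrightarrow\ K(n,d;s',j')\qquad\text{if } j'\le j\text{ and }j'<s'\le s.
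\end{equation}
It is therefore enough to treat the largest subgeneric $s$.

\subsection{The specialization}
Given $n$ and $d\ge4$, define integers $s=s(n,d)$, $c$, $b$, and $r$ by
\begin{align*}
N(n,d)&=sm+c,&&1\le c\le m,\\
N(n-1,d)&=b(2n-1)+r,&&0\le r\le 2n-2,
\end{align*}
and put
\[
a=s-b,\qquad \rho=\max\{0,r-c+1\},\qquad e=\lceil\rho/2\rceil,\qquad \gamma=c-r+\rho.
\]
Then $\rho\le r$, $e\le n-1$, $1\le\gamma\le c$, and
\begin{equation}\label{eq:count}
N(n,d-1)=am+2b+c-r.
\end{equation}

We will make $b$ of the $s$ points horizontal. This leaves $r$ independent forms on $H$. A further $e$ points will approach $H$ so as to remove $\rho$ of them. The choice of $\rho$ ensures that a space of positive dimension $\gamma$, consisting of multiples of $z$, survives in the limit. Its cusps come from degree $d-1$.

\begin{proposition}\label{prop:step}
Assume that $a>e$ and that the following hold.
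\begin{itemize}
\item[(A)] The statement $K(n,d-1;a,e)$ is true. If $n\ge3$, then moreover a general union of $e+1$ horizontal and $a-e$ free points imposes independent conditions in degree $d-1$.
\item[(B)] For a general union $F$ of $a-e$ free points, either $\dim I_{d-2}(F)<\gamma$, or $\dim I_{d-2}(F)=\gamma$ and $K(n,d-2;a-e,0)$ is true.
\end{itemize}
Then $K(n,d;s,b)$ is true.
\end{proposition}

\section{The inductive cases: Proof of Proposition~\ref{prop:step}}\label{sec:step}

We need two lemmas. The first is a form of the differential Horace lemma \cite{AH00}; see \cite{Bal21} for its use with $(2,3)$-points. We include the proof because we need the limit of the linear systems, and not only their dimension.

If $Z$ is horizontal, let $Z'$ be the tangent vector of its line at its support, and let $Z''=Z\cap H$. If $Z$ is transversal, let $Z'$ be its support, and let $Z''=Z\cap\{z^2=0\}$. In both cases the lengths of $Z'$ and $Z''$ add up to $m$.

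\begin{lemma}\label{lem:horace}
Let $Y$ be a finite scheme, and let $Z_1,\dots,Z_e$ be horizontal or transversal points, disjoint from each other and from $Y$. Suppose that no nonzero form of degree $d$ on $H$ vanishes on $(Y\cap H)\cup\bigcup Z_i'$. Then there are families of $(2,3)$-points $Z_i(t)$ such that
\[
\lim_{t\to0}I_d\Bigl(Y\cup\bigcup Z_i(t)\Bigr)\subseteq z\,I_{d-1}\Bigl(\Res_HY\cup\bigcup Z_i''\Bigr).
\]
\end{lemma}
\begin{proof}
Take affine coordinates $u_1,\dots,u_{n-1},z$ centered at $Z_i$, in which its line is the $u_1$-axis or the $z$-axis. Let $Z_i(t)$ be the translate of $Z_i$ in the $z$-direction by $t^3$ if $Z_i$ is horizontal, and by $t^2$ if it is transversal. Let $f_t$ be a holomorphic family of forms vanishing on $Y\cup\bigcup Z_i(t)$. Write $\varphi_\mu(z)$ for the coefficient in $f_t$ of a monomial $\mu$ in the $u_j$. Vanishing on $Z_i(t)$ means the following.
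\begin{itemize}
\item[--] Horizontal case: $(z-t^3)^2$ divides $\varphi_1$ and $\varphi_{u_1}$, and $z-t^3$ divides all $\varphi_{u_j}$ and $\varphi_{u_1u_j}$.
\item[--] Transversal case: $(z-t^2)^3$ divides $\varphi_1$, and $(z-t^2)^2$ divides all $\varphi_{u_j}$.
\end{itemize}
In both cases $f_t|_{Z_i'}=O(t^6)$. As $f_t$ vanishes on $Y\cap H$, the hypothesis gives $f_t|_H=O(t^6)$. In particular $f_0=zg$, where $g$ vanishes on $\Res_HY$.

Now $\varphi_\mu(0)=O(t^6)$ for every $\mu$. So if $\varphi_\mu=(z-t^3)\psi$ or $\varphi_\mu=(z-t^2)^2\psi$, then $\psi(0)\to0$. At $t=0$, all the listed coefficients are therefore divisible by $z^2$ in the horizontal case, and by $z^3$ in the transversal case. This says that $g$ vanishes on $Z_i''$.
\end{proof}

The second lemma says that general tangent vectors do not force the members of a linear system to be special.

\begin{lemma}\label{lem:general}
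Let $W$ be a space of forms of a fixed degree, and let $\overline W$ be its restriction to $H$. Suppose that the image of $H$ under the rational map given by $\overline W$ has dimension greater than $j\ge1$, and that $2b+j\le\dim\overline W$. Let $\Omega$ be a dense open set of $j$-dimensional subspaces of $W$. Then, for a general union $\xi$ of $b$ tangent vectors of $H$, the space $W(-\xi)$ contains a member of $\Omega$.
\end{lemma}
\begin{proof}
Let $Y\subset\P(\overline W^*)$ be the closure of the image. A general $V\in\Omega$ embeds in $\overline W$ and defines a general linear space $\Lambda$ of codimension $j$. By Bertini's theorem, $Y\cap\Lambda$ is an irreducible variety of positive dimension that spans $\Lambda$. By Lemma~\ref{lem:vectors}, $b$ general tangent vectors of $Y\cap\Lambda$ impose independent conditions on $\overline W/V$. By generic smoothness they lift to a union $\xi$ of tangent vectors of $H$. This $\xi$ imposes independent conditions on $W$, and $V\subseteq W(-\xi)$. The conclusion for general $\xi$ follows by openness.
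\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Choose the following schemes in general position:
\begin{itemize}
\item[--] a union $F$ of $a-e$ free points;
\item[--] a union $B$ of $b$ horizontal points, with residual $\xi$;
\item[--] a set $P$ of $r-\rho$ simple points of $H$; and
\item[--] $(2,3)$-points $Z_1,\dots,Z_e$, of which $\lfloor\rho/2\rfloor$ are horizontal and the remaining one, if any, is transversal.
\end{itemize}
By Theorem~\ref{thm:AV} in $H$ and Lemma~\ref{lem:vectors}, no nonzero form of degree $d$ on $H$ vanishes on $(B\cap H)\cup P\cup\bigcup Z_i'$. Put $W=I_{d-1}(F\cup\bigcup Z_i'')$. Lemma~\ref{lem:horace} gives
\begin{equation}\label{eq:limit}
\lim_{t\to0}I_d\Bigl(F\cup B\cup P\cup\bigcup Z_i(t)\Bigr)\subseteq z\,W(-\xi).
\end{equation}

Fix a component $Z$ of $F$. Since $Z_i''\subset Z_i$, condition (A) and \eqref{eq:count} show that $\dim W=2b+\gamma$ and that a general member of $W$ has a cusp at $Z$. Since $W(-H)\subseteq zI_{d-2}(F)$, condition (B) gives $\dim\overline W\ge2b$. Hence $\dim W(-\xi)=\gamma$ by Lemma~\ref{lem:vectors}. We claim that some member of $W(-\xi)$ has a cusp at $Z$.

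If $\dim\overline W=2b$, then $W(-\xi)=W(-H)=zI_{d-2}(F)$, and the claim follows from (B). So assume $\dim\overline W>2b$.

If $n\ge3$, the second part of (A) shows that a general double point of $H$ imposes $n$ conditions on $W$. The image of $H$ then has dimension $n-1\ge2$, and the claim follows from Lemma~\ref{lem:general} with $j=1$.

If $n=2$, then $\det q_Z$ and $\kappa_Z$ are nonzero linear functionals on $W$. Suppose that one of them vanishes on $W(-\xi_1)$ for a general tangent vector $\xi_1$ of $H$. It then defines a point on all tangent lines of the image of $H$ in $\P(\overline W^*)$. In characteristic zero this is impossible when $\dim\overline W\ge3$. We impose the $b$ tangent vectors one at a time; the restricted system has dimension at least three before each step. Hence both functionals are nonzero on $W(-\xi)$, and the claim is proved.

The left side of \eqref{eq:limit} has dimension at least $c-(r-\rho)=\gamma$, so equality holds in \eqref{eq:limit}. For small $t\ne0$, the scheme $F\cup B\cup\bigcup Z_i(t)$ therefore imposes independent conditions, and it lies on a hypersurface with a cusp at $Z$.
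\end{proof}

\section{The base cases: Proof of Theorem~\ref{thm:cusp}}\label{sec:base}

\subsection{Cubics with few cusps}
The induction starts from the following lemma.

\begin{lemma}\label{lem:cubic}
Suppose that $k(2n-1)\le N(n-1,3)$ and $2k\le\binom n2$. Then $k$ general horizontal points and one general free point impose independent conditions on cubics. If $k=0$, or if $n\ge4$ and both inequalities are strict, then $K(n,3;k+1,k)$ is true.
\end{lemma}
\begin{proof}
Put the free point $Z$ at the coordinate point opposite to $H$, and let its line meet $H$ at $y$. The cubics containing $Z$ are the forms $h=zq+g$, where $q$ and $g$ are forms on $H$ and the quadric $q$ is singular at $y$. Such $q$ form a space of dimension $\binom n2$. We have $q_Z(h)=q$ and $\kappa_Z(h)=g(y)$.

The horizontal points require $g$ to contain $k$ general $(2,3)$-points of $H$, and $q$ to contain the corresponding tangent vectors. These conditions are independent by Theorem~\ref{thm:AV}, whose exceptions are excluded by our inequalities, and by Lemma~\ref{lem:vectors}. Suppose that the inequalities are strict. Then there is a nonzero admissible $g$, and $g(y)\ne0$ because $y$ is general. The quadrics singular at $y$ map $H$ onto a variety of dimension $n-2$. For $n\ge4$, Lemma~\ref{lem:general} thus provides an admissible $q$ of rank $n-1$. The case $k=0$ is clear.
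\end{proof}

\subsection{Three special cases}
The pairs $(n,d)=(2,5)$, $(5,4)$, and $(6,4)$ need separate arguments.

\begin{lemma}\label{lem:25}
The statement $K(2,5;4,1)$ is true.
\end{lemma}
\begin{proof}
One horizontal point is no restriction up to projective equivalence, so independence follows from Theorem~\ref{thm:AV}. If the statement fails, then by symmetry the quintic through the four points has either $q_Z=0$ at all of them or $\kappa_Z=0$ at all of them. Let $L$ join the first two supports, and let $L'$ join the last two.

In the first case the quintic has four triple points. Two applications of B\'ezout's theorem show that it contains $2L+2L'$. The remaining line passes through all four points, which is impossible.

In the second case the quintic contains four general schemes with local ideal $(u_2^2,u_1^2u_2,u_1^4)$. Specialize the direction of the first to $L$ and that of the third to $L'$. Their union meets each of $L,L'$ in length $6$, and its residual meets each in length $4$. Any quintic through the union thus contains $2L+2L'$. The remaining line contains general tangent vectors at the second and fourth points, which is again impossible.
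\end{proof}

The other two cases use the following facts; more general statements of this kind appear in \cite{Bal21}.

\begin{lemma}\label{lem:mixed}
\begin{itemize}
\item[(i)] In $\P^4$, seven general $(2,3)$-points and a general double point impose $68$ independent conditions on quartics.
\item[(ii)] In $\P^5$, no quartic contains eleven general $(2,3)$-points and a general double point.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Make five of the points horizontal. Their traces impose independent conditions on $H$ by Theorem~\ref{thm:AV}. Let $W$ be the space of cubics through the two free points and the double point. These lie in three general $(2,3)$-points, so $\dim W=12$. Moreover $W(-H)=0$, since two general lines and a point span $\P^4$. The five residual tangent vectors thus impose independent conditions on $W$. Both the trace and the residual impose independent conditions, and hence so does the whole scheme.

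(ii) Let $Y$ consist of three free points, seven horizontal points, and a double point at $p\in H$. Let $Z_1$ be one more horizontal point. As $N(4,4)=70$, part (i) and Lemma~\ref{lem:vectors} show that Lemma~\ref{lem:horace} applies. Let $W$ be the space of cubics through the free points, $p$, and $Z_1\cap H$. These lie in five projectively general $(2,3)$-points, so $\dim W=56-33-1-9=13$. Since three general lines span $\P^5$, we have $W(-H)=0$. No nonzero member of $W$ therefore contains the seven residual tangent vectors.
\end{proof}

\begin{lemma}\label{lem:54}
The statements $K(5,4;11,7)$ and $K(6,4;16,3)$ are true.
\end{lemma}
\begin{proof}
In $\P^5$, take seven horizontal points, one transversal point, and three free points. The trace on $H$ imposes independent conditions by Lemma~\ref{lem:mixed}~(i). Let $W$ be the space of cubics through the free points and the residual double point. By Lemma~\ref{lem:cubic} with $k=3$, it has dimension $17$ and its general member has cusps at the free points. As $W(-H)=0$, the union $\xi$ of the seven residual tangent vectors imposes independent conditions on $W$. So the whole configuration imposes independent conditions. Five general $(2,3)$-points of $\P^5$ are independent on cubics, so a further double point of $H$ imposes five conditions on $W$, and the image of $H$ has dimension four. By Lemma~\ref{lem:general}, a general member of $zW(-\xi)$ has cusps at the free points. This proves the first statement.

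In $\P^6$, three general lines lie in a hyperplane, so we must prove $K(6,4;16,0)$. By Theorem~\ref{thm:AV}, sixteen general points impose independent conditions and lie on a pencil of quartics. Write $q_i,\kappa_i$ for $q_Z,\kappa_Z$ at the $i$th point. If the statement fails, then by symmetry
\begin{equation}\label{eq:bad}
\det q_1\equiv0\qquad\text{or}\qquad\kappa_1\equiv\kappa_2\equiv0
\end{equation}
on this pencil. Keep the first four points free, make one transversal, and make eleven horizontal. By Lemma~\ref{lem:mixed}~(ii), the limit of the pencil lies in $zW(-\xi)$. Here $W$ is the space of cubics through the four free points and a double point, and $\xi$ consists of eleven general tangent vectors of $H$. Thus $W(-\xi)$ contains a pencil satisfying \eqref{eq:bad}.

We have $W(-H)=0$. By Lemma~\ref{lem:cubic} with $k=5$, we have $\dim W=25$, and the image of $H$ has dimension five. Hence $W(-\xi)$ is a net, and Lemma~\ref{lem:general} applies with $j=3$. We get a contradiction once we show that, on a general net in $W$, the functionals $\kappa_1,\kappa_2$ are independent and $\det q_1=0$ is a smooth plane quintic, since such a quintic contains no line.

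Both properties are open. It suffices to find each of them on some net of cubics through five $(2,3)$-points, and we may take these as in the proof of Lemma~\ref{lem:cubic} with $k=4$, the first one being free. There $g$ ranges over a space of dimension $12$. On it $\kappa_2$ is nonzero by $K(5,3;4,3)$, and $\kappa_1$ is evaluation at a general point. So they are independent. The form $q_1=q$ ranges over the quadrics of $\P^4$ through four general tangent vectors. A general net of quadrics in $\P^4$ has smooth discriminant, and by Lemma~\ref{lem:general} our system contains such a net.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Put $j(2,d)=1$, $j(6,4)=3$, and $j(n,d)=n$ otherwise. We prove $K(n,d;s(n,d),j(n,d))$ by induction on $d\ge4$; this suffices by \eqref{eq:mono}. Lemmas~\ref{lem:25} and~\ref{lem:54} settle $(n,d)=(2,5),(5,4),(6,4)$. In the other cases we verify the hypotheses of Proposition~\ref{prop:step}. This is enough because $b\ge j(n,d)$: indeed $b\ge1$, and $N(n-1,4)\ge n(2n-1)$ for $n\ge3$.

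\smallskip
\noindent\textbf{Step 1: $d=4$.} For $n\le18$ the values are as follows.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccc}
n&2&3&4&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
s&2&4&7&21&29&37&47&59&72&88&105&125&146&170&197\\
c&5&7&7&15&2&12&14&8&20&4&15&1&27&35&26\\
b&1&3&5&16&22&29&37&47&59&72&88&105&125&146&171\\
r&2&0&0&2&0&2&12&14&8&20&4&15&1&27&0\\
e&0&0&0&0&0&0&0&4&0&9&0&8&0&0&0\\
a-e&1&1&2&5&7&8&10&8&13&7&17&12&21&24&26
\end{array}
\]
For $n\ge19$, the bounds $s\ge N(n,4)/m-1$, $b\le N(n-1,4)/(2n-1)$, and $e\le n-1$ give
\[
a-e\ge\frac{(n+1)(n+2)(n+3)(3n-2)}{12(4n^2-1)}-n>\frac{3n^2+16n}{48}-n\ge\frac n2.
\]
Thus $a>e$ in all cases, and $2(a-e)\ge n+1$ for $n\ge7$. For $n\ge7$ the lines of $F$ span $\P^n$, so $I_2(F)=0$. For $n=2,3,4$ we have $\dim I_2(F)=1,3,1$ and $\gamma=3,7,7$. This proves (B).

For $n=2$, condition (A) is Lemma~\ref{lem:cubic} with $k=0$. For $n\ge3$, it follows from that lemma with $k=a-1$ and $k=a$, provided that
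\[
a(2n-1)\le N(n-1,3)\qquad\text{and}\qquad 2a\le\tbinom n2.
\]
The second inequality holds for $n=3$, and it follows from the first for $n\ge4$. By \eqref{eq:count}, the first is equivalent to $2s+c-r\ge N(n,2)$. The table gives this for $n=3,4,7,8$. For $n\ge9$ we have
\[
2s+c\ge\frac{2N(n,4)}{m}=\frac{(n+3)(n+4)}{6(2n+1)}N(n,2)\ge\frac43N(n,2)\ge N(n,2)+2n-2.
\]

\smallskip
\noindent\textbf{Step 2: condition (B) for $d\ge5$.} By \eqref{eq:count},
\begin{equation}\label{eq:Delta}
N(n,d-2)-(a-e)m=\gamma-\Delta,\qquad\Delta=N(n-1,d-1)-2b-(em-\rho).
\end{equation}
We claim that $\Delta>0$, except that $\Delta=0$ for $(n,d)=(2,7),(2,12)$. We have
\[
N(n-1,d-1)-2b\ \ge\ G(n,d):=N(n-1,d-1)\left(1-\frac{2(n+d-1)}{d(2n-1)}\right).
\]
The function $G$ is positive and increases with $d$. This proves the claim when $\rho=0$, which includes $(n,d)=(3,5),(3,6),(4,5)$. In general,
\[
em-\rho\le e(2n-1)+1\le2n^2-3n+2.
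\]
The remaining cases with $n\ge3$ now follow from $G(3,7)=68/5>11$, from $G(4,6)=32>22$, and from $G(n,5)\ge\frac35\binom{n+3}{4}>2n^2-3n+2$ for $n\ge5$.

Let $n=2$ and $\rho>0$. Here $c\in\{1,3,5\}$ and $r\le2$, so $c=1$, which means $d\equiv0,2\pmod5$. Then $\rho=r$, $e=1$, and $\Delta=(d-17+5r)/3$. If $r=2$, then $d\equiv1\pmod3$, and so $d\ge7$. If $r=1$, then $3$ divides $d$, and so $d\ge12$. The claim follows.

Since $\gamma\le m<N(n,d-2)$, equation \eqref{eq:Delta} gives $a>e$. Outside the exceptions of Theorem~\ref{thm:AV}, it also gives $\dim I_{d-2}(F)=\max\{0,\gamma-\Delta\}$. This is less than $\gamma$ if $\Delta>0$. If $\Delta=0$, then $a-e$ is subgeneric in degree $d-2\ge5$, and $K(2,d-2;a-e,0)$ holds by induction. An exception could only occur for $(n,d)=(3,5)$ or $(4,5)$. For $(4,5)$ we have $a-e=5$, which is not exceptional. For $(3,5)$ we have $a-e=3$ and $\gamma=6$. Two of the three points leave a space of cubics of dimension six, so $\dim I_3(F)<6$. This proves (B).

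\smallskip
\noindent\textbf{Step 3: condition (A) for $d\ge5$.} If $n=2$, then $e\le1$ and $r<2b+c$. So $a\le s(2,d-1)$ by \eqref{eq:count}, and (A) holds by induction.

Let $n\ge3$. It suffices to prove $K(n,d-1;a+1,e+1)$. We have $e+1\le j(n,d-1)$, because $e\le n-1$ in general and $e=2$ for $(n,d)=(6,5)$. By induction and \eqref{eq:mono}, it remains to show that $a+1\le s(n,d-1)$. By \eqref{eq:count}, this means $m+r<2b+c$. That inequality holds whenever $b\ge2n$, which is the case for $n\ge4$, and for $n=3$ and $d\ge7$. For $(3,5)$ and $(3,6)$ we have $(b,r,c)=(4,1,7)$ and $(5,3,7)$, so it holds there as well.
\end{proof}

By Proposition~\ref{prop:transfer}, this also completes the proof of Theorem~\ref{thm:main}~(ii).

\section{The equiabundant and cubic cases: Proofs of Theorems~\ref{thm:main}~(iii) and~\ref{thm:cubic}}\label{sec:last}

\subsection{Equiabundance}
The next proposition contains Theorem~\ref{thm:main}~(iii).

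\begin{proposition}\label{prop:perfect}
Let $d\ge3$, $d_1\ne d_2$, and $sm=N(n,d)$, with $(n,d)\ne(2,3)$. Then a general $d$-form has at least $2^s$ decompositions \eqref{eq:dec}.
\end{proposition}
\begin{proof}
Fix general $\ell_1,\dots,\ell_s\in U$ and complements $U_i$ of $\C\ell_i$. For $u_i\in U$ and $v_i\in U_i$, put $p_i=\ell_i+\varepsilon^2u_i$ and
\[
\Psi_\varepsilon(u,v)=\varepsilon^{-2}\sum_{i=1}^s\Bigl((p_i+d_2\varepsilon v_i)^{d_1}(p_i-d_1\varepsilon v_i)^{d_2}-\ell_i^d\Bigr).
\]
These are maps between spaces of dimension $sm$. They depend polynomially on $\varepsilon$, and
\[
\Psi_0(u,v)=d\sum_{i=1}^s\Bigl(\ell_i^{d-1}u_i-\frac{d_1d_2}{2}\ell_i^{d-2}v_i^2\Bigr).
\]
The image of the differential of $\Psi_0$ is $\sum\ell_i^{d-2}\langle\ell_i,v_i\rangle U$. By Theorem~\ref{thm:AV}, $\Psi_0$ is a local isomorphism at a general point $(u,v)$. The same holds at all $2^s$ points $(u,\pm v_1,\dots,\pm v_s)$, and they have the same image. For small $\varepsilon\ne0$, every form in some analytic open set therefore has $2^s$ preimages under $\Psi_\varepsilon$, one near each of these points.

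These preimages give distinct decompositions. Indeed, the $i$th summand is the one close to $\ell_i^d$. As $d_1\ne d_2$, it determines its two factors in order, up to scalars. Both factors have the same $\ell_i$-coordinate, which is close to $1$, so the summand determines $p_i$ and $v_i$.
\end{proof}

\subsection{Cubics}
The following proposition replaces the theorem of \cite{MM} for $\T_{n,3}$.

\begin{proposition}\label{prop:cubic}
If $(s+1)m\le N(n,3)$, then $\sigma_s(\T_{n,3})$ is identifiable.
\end{proposition}
\begin{proof}
We may assume $s\ge2$. By Theorem~\ref{thm:AV}, the tangent spaces at $s+1$ general points are independent. Let $x_1=\ell^2y,x_2,\dots,x_s$ be general, and let $S=\sum T_{x_i}$. Define $S'$ in the same way, with $x_s$ replaced by another general point $x_s'$. Then $S\cap S'=\sum_{i<s}T_{x_i}$.

We first show that $\ell tU\subset S$ implies $t\in\langle\ell,y\rangle$. The spaces $\{t\in U\mid\ell tU\subset S\}$ form a vector bundle over a dense open set of configurations. If $\ell tU\subset S$ and $\ell t'U\subset S'$, then $\ell tt'\in S\cap S'$. Letting $x_s'\to x_s$ and $t'\to t$ gives $\ell t^2\in\sum_{i<s}T_{x_i}$. The same argument applies with any index $j\ge2$ omitted in place of $s$. Hence $\ell t^2\in T_{x_1}=\ell\langle\ell,y\rangle U$, and so $t\in\langle\ell,y\rangle$.

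Next, $y^3\notin S$. Otherwise $y^3\in S\cap S'$ by generality, and the same reasoning gives $y^3\in T_{x_1}$, which is false.

Now let $w=2\ell yt+\ell^2u\in T_{x_1}$ lie in the kernels of the Hessians of all $h\in S^\perp$. Differentiating with respect to $y$ and $\ell$ gives $\ell tU\subset S$ and $(yt+\ell u)U\subset S$. The first inclusion gives $t=\lambda\ell+\mu y$. The second then gives $(\mu y^2+\ell u)U\subset S$. Multiplying by $y$ shows that $\mu y^3\in S$, so $\mu=0$, and hence $u\in\langle\ell,y\rangle$. Thus $w\in L_{x_1}$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:55}
The variety $\sigma_5(\T_{5,3})$ is not identifiable.
\end{proposition}
\begin{proof}
A cubic $\sum_{i=1}^5\ell_i^2y_i$ in six variables is singular at the common zero of the $\ell_i$. By Theorem~\ref{thm:AV}, $\sigma_5(\T_{5,3})$ is a hypersurface, so it is the variety of singular cubics. Let $x_0,\dots,x_5$ be a basis of $U$, and let $U'=\langle x_1,\dots,x_5\rangle$. It suffices to find an analytic open subset of the $50$-dimensional space $S_3(U')\oplus x_0S_2(U')$ whose members have two decompositions.

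Take $u_i\in U'$, $v_i=\sum_{j\ne i}v_{ij}x_j\in U'$, and $\mu_i\in\C$; these are $50$ parameters. Put $p_i=x_i+\varepsilon^2u_i$ and write
\[
\sum_{i=1}^5(p_i+\varepsilon v_i)^2(p_i-2\varepsilon v_i+\mu_ix_0)=g+x_0q.
\]
As coordinates on the target use $\varepsilon^{-2}(g-\sum x_i^3)$, the coefficients of the $x_i^2$ in $q$, and the remaining coefficients of $q$ divided by $2\varepsilon$. The resulting map is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is
\[
(u,v,\mu)\mapsto\Bigl(3\sum x_i^2u_i-3\sum x_iv_i^2,\ \ (\mu_i)_i,\ \ (\mu_iv_{ij}+\mu_jv_{ji})_{i<j}\Bigr).
\]
Read the indices $1,\dots,5$ modulo $5$. Let $u_i=0$, $\mu_i=1$, and $v_i=x_{i+1}-x_{i-1}$. Replacing $v$ by $-v$ does not change the image.

We check that the differential is injective at these two points. A vector in its kernel has $\dot\mu=0$ and $\dot v$ skew-symmetric. The coefficients of $x_ix_{i+1}x_{i+3}$ give $\dot v_{i+1,i+3}+\dot v_{i+3,i+5}=0$ for all $i$. Since $5$ is odd, all $\dot v_{i,i+2}$ vanish. The coefficients of $x_{i-1}x_ix_{i+1}$ then give $\dot v_{i-1,i}+\dot v_{i,i+1}=0$, so $\dot v=0$. Finally $\sum x_i^2\dot u_i=0$ gives $\dot u=0$.

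For small $\varepsilon\ne0$, an open set of cubics thus has preimages near both points. The two decompositions are distinct, because their squared factors $[p_i+\varepsilon v_i]$ differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The first assertion is Proposition~\ref{prop:cubic}. For $n\le5$ or $n=7$, the subgeneric cases with $s\ge2$ that it does not cover are $(n,s)=(3,2)$, $(4,3)$, and $(5,5)$. The last is Proposition~\ref{prop:55}. The case $(4,3)$ follows from Lemma~\ref{lem:cubic} with $k=2$ and Proposition~\ref{prop:transfer}.

For $(3,2)$, every decomposition $f=\ell_1^2y_1+\ell_2^2y_2$ of a general element involves a basis of $U$. The singular locus of $f$ is the line $\ell_1=\ell_2=0$. The derivatives of $f$ in the directions given by the points of this line form the pencil $\langle\ell_1^2,\ell_2^2\rangle$, which contains only two squares up to scalars. So $f$ determines $\{[\ell_1],[\ell_2]\}$. It then determines the summands, since $\ell_1^2U\cap\ell_2^2U=0$.

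The equiabundant cases are $(n,s)=(2,2)$, which is defective, and $(7,8)$, which is covered by Proposition~\ref{prop:perfect}. Neither is identifiable. If $sm>N(n,3)$, there are infinitely many decompositions.
\end{proof}

\end{document}
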